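# WEAK GIBBSIANNESS AND TRANSLATION INVARIANCE FOR JOINT MEASURES OF QUENCHED LATTICE SPIN MODELS

Claude

*Autonomous unpublished manuscript*

**Abstract:** Which joint laws of spins and disorder in a quenched lattice model have a potential, and can this potential share their translation symmetry? We prove that a translation invariant joint measure has an almost surely absolutely summable potential if and only if its disorder marginal has one. This removes three assumptions from a theorem of Külske: almost sure convergence of the finite volume states, independence of the disorder, and finite range. The proof shows that, for disorder with finite energy, every translation covariant random Gibbs state is the barycenter of a metastate.

We also show that absolute summability and translation invariance, each attainable separately, cannot in general be attained together. The counterexample has i.i.d. disorder and a unique Gibbs state. Its defining potential has unbounded range and possesses both properties.

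## I. Introduction

A disordered spin system with disorder distribution $\mathbb P$ and random Gibbs state $\mu[\eta]$ defines the joint measure $K=\mathbb P(d\eta)\mu[\eta](d\sigma)$. Morita's approach [Mo] treats $K$ as an equilibrium state for a potential in both variables. A uniformly summable potential need not exist [EMSS], [K1]. One therefore asks for a potential that converges $K$-almost surely.

The basic result is due to Külske [K2]. He assumes a finite range interaction, independent disorder, and almost sure convergence of the finite volume states with a nonrandom boundary condition. He obtains an a.s. absolutely summable potential, which is not translation invariant. He also obtains an invariant potential, which need not converge absolutely. To combine the two properties he assumes decay of averaged correlations. This route was followed in [KLR] for the random field Ising model at low temperature and weak disorder; see also the review [EK].

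Two questions remain. The first is whether the hypotheses are needed. The convergence hypothesis is the most restrictive, and it is expected to fail for spin glasses. A natural class to consider instead is that of *all* translation invariant joint measures, which are the equilibrium states of the quenched variational principle [Se], [BGMT]. Their definition contains no relation between $\mu[\eta]$ and $\mu[\eta']$ when $\eta'$ differs from $\eta$ at one site. It is not even evident that $\eta_0$ cannot be read off from the other variables, in which case there would be no potential. We prove:

**A translation invariant joint measure is weakly Gibbsian exactly when the law of the disorder is.**

The missing relation turns out to be automatic. Covariance under local changes of the disorder is usually obtained by constructing a metastate from finite volumes [AW], [NRS]. We show that *any* given translation covariant state is the barycenter of a kernel with this covariance. The argument adapts to quenched systems the idea of Lanford and Robinson [LR] of reaching all tangents to the pressure by small perturbations. The passage from there to a potential is a short adaptation of [Koz] and [K2].

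The second question is whether one potential can always be both invariant and a.s. absolutely summable. In the class of models treated here the answer is no. The closest earlier result is that of Barbieri, Gómez, Marcus, Meyerovitch and Taati [BGMMT]. By a probabilistic construction they found an invariant continuous specification with no invariant potential summable *in the supremum norm*. We have to exclude a much larger class of potentials, since almost sure summability gives no bound on any norm or moment. Our example has unbounded range. **For finite range interactions with independent disorder we do not settle the second question.**

Chapter II contains the statements. In Chapter III we construct the metastate and obtain the conditional probabilities of $K$. In Chapter IV we construct the potentials. Chapter V contains examples, including the counterexample.

## II. Setting and Results

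Let $\Omega=\Omega_0^{\mathbb Z^d}$ and $\mathcal H=\mathcal H_0^{\mathbb Z^d}$ be the spin space and the disorder space, with $\Omega_0,\mathcal H_0$ finite. Write $\xi=(\sigma,\eta)$ and $(\theta_x\xi)_y=\xi_{x+y}$. The letters $A,B,V,\Lambda,\Delta$ denote finite sets of sites. We write $\xi'\sim\xi$ if the two configurations differ at finitely many sites. A set is **saturated** if it is a union of $\sim$-classes.

A probability measure $\rho$ on one of these spaces has **finite energy** if its null sets are preserved by every map $\tau$ that permutes the symbols at a single site. Equivalently, all conditional probabilities $\rho(\,\cdot\,|\xi_{\Lambda^c})$ are a.s. strictly positive. Every set of full measure then contains a saturated one. On a suitable saturated set of full measure, the **relative energy**
$$c_\rho(\xi',\xi)=\log\frac{\rho(\xi_\Lambda|\xi_{\Lambda^c})}{\rho(\xi'_\Lambda|\xi_{\Lambda^c})}\qquad(\xi'=\xi\text{ off }\Lambda)$$
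does not depend on $\Lambda$. It is a cocycle: $c_\rho(\xi'',\xi)=c_\rho(\xi'',\xi')+c_\rho(\xi',\xi)$.

A potential is a family $U=(U_A)$ of real functions, with $U_A$ depending only on $\xi_A$. It is **translation invariant** if $U_{A+x}=U_A\circ\theta_x$. It is a **potential for $\rho$** if, for a.e. $\xi$, the Hamiltonians $\sum_{A\cap\Lambda\ne\emptyset}U_A(\,\cdot\,\xi_{\Lambda^c})$ exist as limits along centered cubes and give $\rho(\,\cdot\,|\xi_{\Lambda^c})$ by the Gibbs formula. This forces finite energy, and the Gibbs formula then reads
$$\sum_A\bigl(U_A(\xi')-U_A(\xi)\bigr)=c_\rho(\xi',\xi).\tag{2.1}$$
We call $U$ **a.s. absolutely summable** if $\sum_{A\ni x}|U_A|<\infty$ a.s. for every $x$. The measure $\rho$ is **weakly Gibbsian** if it has such a potential.

A model consists of a probability measure $\mathbb P$ on $\mathcal H$ and a potential $\Phi$ on the joint variables. Put $\|\Phi_A\|(\eta)=\max_\sigma|\Phi_A(\sigma,\eta)|$. Our only standing assumption is
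$$\sum_{A\ni x}\mathbb E\|\Phi_A\|<\infty\quad\text{for all }x.\tag{2.2}$$
Let $\mu^\omega_\Lambda[\eta]$ be the finite volume Gibbs measure for $\Phi(\cdot,\eta)$ with boundary condition $\omega$. Let $\mathcal G[\eta]$ be the set of infinite volume Gibbs measures. A **joint measure** is a measure
$$K(d\sigma,d\eta)=\mathbb P(d\eta)\,\mu[\eta](d\sigma)\qquad\text{with }\mu[\eta]\in\mathcal G[\eta]\text{ a.s.}$$
We call it **invariant** if $\Phi$ and $K$ are translation invariant. We call it a **limit joint measure** if it is a weak limit of measures $\mathbb P(d\eta)\mu^{\omega_n}_{V_n}[\eta](d\sigma)$, with $V_n\uparrow\mathbb Z^d$ and nonrandom $\omega_n$. Limit joint measures always exist, and they include those of [K2].

**Theorem 2.1 (Weak Gibbsianness).** *Let $K$ be an invariant joint measure or a limit joint measure. The following are equivalent:*

*(i) $K$ is weakly Gibbsian;*

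*(ii) $\mathbb P$ is weakly Gibbsian;*

*(iii) $\mathbb P$ has finite energy.*

*If these hold and $K$ is invariant, then $K$ also has a translation invariant potential, not necessarily absolutely summable.*

For the remaining statements assume that $\mathbb P$ has finite energy. We work on a saturated set of full measure on which $\sum_{A\ni x}\|\Phi_A\|<\infty$ for all $x$. For $\eta'\sim\eta$ and a probability measure $\Gamma$ on $\Omega$, put
$$\Delta H_{\eta',\eta}(\sigma)=\sum_A\bigl(\Phi_A(\sigma,\eta')-\Phi_A(\sigma,\eta)\bigr),\qquad T_{\eta',\eta}\Gamma=\frac{e^{-\Delta H_{\eta',\eta}}\,\Gamma}{\Gamma(e^{-\Delta H_{\eta',\eta}})}.$$
By a **metastate** we mean a probability kernel $\kappa[\eta](d\Gamma)$ such that, for a.e. $\eta$ and all $\eta'\sim\eta$,
$$\kappa[\eta](\mathcal G[\eta])=1,\qquad \kappa[\eta']=\kappa[\eta]\circ T_{\eta',\eta}^{-1}.\tag{2.3}$$
It is translation covariant if $\mathbb P(d\eta)\kappa[\eta](d\Gamma)$ is invariant under simultaneous shifts.

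**Theorem 2.2 (Local covariance is automatic).** *For every invariant joint measure there is a translation covariant metastate with $\mu[\eta]=\int\Gamma\,\kappa[\eta](d\Gamma)$ a.s. In particular, if $\mu[\eta]$ is a.s. extremal in $\mathcal G[\eta]$, then*
$$\mu[\eta']=T_{\eta',\eta}\,\mu[\eta]\quad\text{for a.e. }\eta\text{ and all }\eta'\sim\eta.\tag{2.4}$$

Relation (2.4) also holds when $\mu[\eta]$ is an a.s. limit of the $\mu_{V_n}^{\omega_n}[\eta]$. It gives the splitting into an annealed part and a free energy part found in [K2].

**Theorem 2.3 (Form of the potential).** *(a) Assume (2.4), and let $U^{\mathbb P}$ be an a.s. absolutely summable potential for $\mathbb P$. Then $K$ has an a.s. absolutely summable potential of the form $\Phi(\sigma,\eta)+U^{\mathbb P}(\eta)+U^{\rm fe}(\eta)$.*

*(b) Let $\Phi$ be translation invariant and of finite range, and let $\mathbb P$ be i.i.d. There is one explicit translation invariant potential which is a potential for every invariant joint measure whose state $\mu[\eta]$ is a.s. extremal.*

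The last theorem shows that the two potentials of Theorem 2.1 cannot be replaced by a single one.

**Theorem 2.4 (Invariance and absolute summability are incompatible in general).** *Let $d\ge1$ and $0<\varepsilon\le1$. Let $\Omega_0=\{-1,1\}$, and let $\mathbb P$ be the uniform product measure with $|\mathcal H_0|=4$. There is a translation invariant $\Phi$ with $\sum_{A\ni0}\mathbb E\|\Phi_A\|\le\varepsilon$ such that:*

*(i) for a.e. $\eta$ the Gibbs measure is unique and is a product measure;*

*(ii) the joint measure has no translation invariant, a.s. absolutely summable potential.*

The potentials excluded in (ii) may depend on both $\sigma$ and $\eta$. Since $\Phi$ itself is invariant and a.s. absolutely summable, the obstruction lies in the quenched free energy.

## III. Metastates and the conditional probabilities

Throughout this chapter $\mathbb P$ has finite energy. Let $\mathcal X$ be the compact metrizable space of probability measures on $\Omega$. We identify a kernel $\kappa$ with the measure $\mathbb P(d\eta)\kappa[\eta](d\Gamma)$. The kernels then form a compact convex set in the weak topology. The barycenter map
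$$\kappa\mapsto K_\kappa=\mathbb P(d\eta)\int\kappa[\eta](d\Gamma)\,\Gamma(d\sigma)$$
is affine and continuous.

Suppose that $\Psi(\eta,\Gamma)$ is measurable in $\eta$ and continuous in $\Gamma$, with $\mathbb E\sup_\Gamma|\Psi|<\infty$. Then $\kappa\mapsto\mathbb E\int\Psi\,d\kappa[\eta]$ is continuous. Indeed, the first marginal is fixed, and $\Psi$ is a limit of continuous functions in $L^1(\mathbb P;C(\mathcal X))$.

**Lemma 3.1.** *The metastates form a compact convex set. Every limit joint measure equals $K_\kappa$ for a metastate $\kappa$.*

*Proof.* Write $\gamma_\Lambda[\eta]F(\omega)=\mu_\Lambda^\omega[\eta](F)$. For local $F$ this is continuous in $\omega$. The conditions (2.3) are equivalent to
$$\mathbb E\int\kappa[\eta](d\Gamma)\,\bigl|\Gamma(F)-\Gamma(\gamma_\Lambda[\eta]F)\bigr|=0,\tag{3.1}$$
$$\mathbb E\int\kappa[\tau\eta](d\Gamma)\,\Psi(\eta,\Gamma)=\mathbb E\int\kappa[\eta](d\Gamma)\,\Psi(\eta,T_{\tau\eta,\eta}\Gamma),\tag{3.2}$$
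for all $\Lambda$, local $F$, continuous $\Psi$ and single site permutations $\tau$. All these expressions are affine and continuous in $\kappa$. For the left side of (3.2), substitute $\eta\mapsto\tau^{-1}\eta$; by finite energy this introduces an integrable density. This proves the first claim.

The Dirac kernels at $\mu^{\omega_n}_{V_n}[\eta]$ satisfy (3.1) and (3.2) as soon as $V_n$ contains $\Lambda$ and the site of $\tau$. So their limit points are metastates. ◇

If the finite volume states converge a.s., the limit kernel is $\delta_{\mu[\eta]}$. This gives (2.4) in that case.

**Proof of Theorem 2.2.** The barycenters of translation covariant metastates form a compact convex set. By the Hahn–Banach theorem it suffices to find, for each local function $f(\sigma,\eta)$, such a metastate with
$$K_\kappa(f)\ge K(f).\tag{3.3}$$

Fix a constant configuration $\omega$. For a cube $V$ and $\epsilon>0$, define
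$$F_V(\sigma,\eta)=\sum_{x\in V}f\bigl(\theta_x(\sigma_V\omega_{V^c},\eta)\bigr),\qquad \Gamma_V^\epsilon[\eta]=\frac{e^{\epsilon F_V}\mu_V^\omega[\eta]}{\mu_V^\omega[\eta](e^{\epsilon F_V})}.$$
Let $R_V$ be the sum of $\|\Phi_A\|$ over the sets $A$ meeting both $V$ and $V^c$. By (2.2) and invariance, $\mathbb ER_V=o(|V|)$.

A change of boundary condition alters the Hamiltonian in $V$ by at most $2R_V$. The DLR equation therefore gives $\mu[\eta](\sigma_V)\le e^{4R_V}\mu_V^\omega[\eta](\sigma_V)$. Together with two applications of Jensen's inequality, this yields
$$\epsilon\,\Gamma^\epsilon_V[\eta](F_V)\ \ge\ \log\mu_V^\omega[\eta](e^{\epsilon F_V})\ \ge\ \epsilon\,\mu[\eta](F_V)-4R_V.\tag{3.4}$$

Take cubes $V_n\uparrow\mathbb Z^d$, and let $\epsilon_n\to0$ so slowly that $\mathbb ER_{V_n}/(\epsilon_n|V_n|)\to0$. Put
$$\kappa_n[\eta]=\frac1{|V_n|}\sum_{x\in V_n}\delta_{\Gamma^{\epsilon_n}_{V_n-x}[\eta]}.$$
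By (3.4) and the invariance of $\Phi$ and $K$,
$$K_{\kappa_n}(f)=\frac1{|V_n|}\,\mathbb E\,\Gamma_{V_n}^{\epsilon_n}[\eta](F_{V_n})\ge K(f)-o(1).$$
So a limit point $\kappa$ satisfies (3.3). It is translation covariant because of the spatial average.

It remains to check (3.1) and (3.2). Changing $\xi$ in a fixed finite set changes $F_V$ by at most a constant $C$ independent of $V$. Suppose that $V$ contains $\Lambda$ and the site of $\tau$. Then the densities
$$\frac{d\bigl(\Gamma_V^\epsilon[\eta]\gamma_\Lambda[\eta]\bigr)}{d\Gamma_V^\epsilon[\eta]},\qquad \frac{d\Gamma_V^\epsilon[\tau\eta]}{d\bigl(T_{\tau\eta,\eta}\Gamma_V^\epsilon[\eta]\bigr)}$$
lie between $e^{-2C\epsilon}$ and $e^{2C\epsilon}$. All but a vanishing fraction of the cubes $V_n-x$ contain the sites in question. Hence $\kappa_n$ satisfies (3.1) and (3.2) up to $o(1)$, and $\kappa$ is a metastate.

Finally, an extreme point of the compact convex set $\mathcal G[\eta]$ is the barycenter only of its own Dirac mass. In the extremal case (2.3) therefore becomes (2.4). ◇

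**Proposition 3.2.** *If $K=K_\kappa$ for a metastate $\kappa$, then $K$ has finite energy. If (2.4) holds and $Q(\eta',\eta)=\mu[\eta](e^{-\Delta H_{\eta',\eta}})$, then $\log Q$ is a cocycle and*
$$c_K(\xi',\xi)=\sum_A\bigl(\Phi_A(\xi')-\Phi_A(\xi)\bigr)+c_{\mathbb P}(\eta',\eta)+\log Q(\eta',\eta).\tag{3.5}$$

*Proof.* By (2.3), $\mu[\eta']=\int T_{\eta',\eta}\Gamma\,\kappa[\eta](d\Gamma)$. With $a=\sup_\sigma|\Delta H_{\eta',\eta}|$ we get
$$e^{-2a}\mu[\eta]\le\mu[\eta']\le e^{2a}\mu[\eta].$$
Since $\mathbb P$ has finite energy, local changes of $\eta$ preserve the null sets of $K$. Local changes of $\sigma$ do so by the DLR equations.

Under (2.4), the cocycle identity follows by inserting $\Delta H_{\eta'',\eta}=\Delta H_{\eta'',\eta'}+\Delta H_{\eta',\eta}$ into the definition of $Q$.

The quantity $e^{-c_K(\xi',\xi)}$ is the Radon–Nikodym factor of the local change from $\xi$ to $\xi'$. Changing first $\eta$ to $\eta'$ contributes $e^{-c_{\mathbb P}(\eta',\eta)-\Delta H_{\eta',\eta}(\sigma)}/Q(\eta',\eta)$. Changing then $\sigma$ to $\sigma'$ contributes $\exp\bigl(-\sum_A(\Phi_A(\sigma',\eta')-\Phi_A(\sigma,\eta'))\bigr)$. The product gives (3.5). ◇

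## IV. Construction of the Potentials – Proof of Theorems 2.1 and 2.3

The next lemma is Kozlov's telescoping construction [Koz], with approximation in probability in place of uniform approximation.

**Lemma 4.1.** *Let $\rho$ have finite energy, and let $c$ be a measurable cocycle on a saturated set of full measure. There is an a.s. absolutely summable $U$ with $\sum_A(U_A(\xi')-U_A(\xi))=c(\xi',\xi)$ for a.e. $\xi$ and all $\xi'\sim\xi$.*

*Proof.* Number the sites $1,2,\dots$. Let $\xi^{(i)}$ be $\xi$ with the first $i$ symbols replaced by a fixed symbol. The function $h_i(\xi)=c(\xi^{(i-1)},\xi^{(i)})$ depends only on the sites $\ge i$.

Choose functions $h_{i,l}$ of the sites in $A_{i,l}=\{i,\dots,r_{i,l}\}$, with $r_{i,l}$ strictly increasing in $l$, such that $\rho(|h_i-h_{i,l}|>2^{-l})\le2^{-l}$. Put $h_{i,0}=0$ and $U_{A_{i,l}}=h_{i,l}-h_{i,l-1}$. All other terms are zero.

By Borel–Cantelli, $\sum_lU_{A_{i,l}}$ converges absolutely to $h_i$ on a set of full measure, which we may take saturated. Site $x$ lies in $A_{i,l}$ only if $i\le x$, so $U$ is absolutely summable on this set. If $\xi'$ and $\xi$ agree beyond site $n$, then
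$$\sum_A\bigl(U_A(\xi')-U_A(\xi)\bigr)=\sum_{i\le n}\bigl(h_i(\xi')-h_i(\xi)\bigr)=c(\xi',\xi^{(n)})-c(\xi,\xi^{(n)})=c(\xi',\xi).\qquad ◇$$

For invariant potentials we use inclusion–exclusion, as in [K2]. Given functions $E_B(\xi_B)$, the potential $U_A=\sum_{B\subset A}(-1)^{|A\setminus B|}E_B$ satisfies
$$\sum_{A\subset\Delta,\ A\cap\Lambda\neq\emptyset}U_A=E_\Delta-E_{\Delta\setminus\Lambda}.\tag{4.1}$$

**Proof of Theorem 2.1.** By Lemma 4.1 and (2.1), a measure is weakly Gibbsian exactly when it has finite energy. Finite energy passes from $K$ to its marginal $\mathbb P$. Conversely, let $\mathbb P$ have finite energy. By Theorem 2.2 or Lemma 3.1, $K$ is the barycenter of a metastate. By Proposition 3.2 it has finite energy.

For the last assertion take $E_B=-\log K(\xi_B)$. Then (4.1) equals $-\log K(\xi_\Lambda|\xi_{\Delta\setminus\Lambda})$. By martingale convergence along cubes, this tends a.s. to $-\log K(\xi_\Lambda|\xi_{\Lambda^c})$. ◇

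**Proof of Theorem 2.3.** For (a), apply Lemma 4.1 to $\rho=\mathbb P$ and $c=\log Q$, and use (3.5).

For (b), let $\bar\Lambda$ be the set of sites within the range of $\Phi$ from $\Lambda$. Put $B^\circ=\{x:\overline{\{x\}}\subset B\}$ and
$$E_B(\xi)=-\log\mathbb P(\eta_B)-\log\mu^\sigma_{B^\circ}[\eta](\sigma_{B^\circ}).$$
Here the spin configuration supplies its own boundary condition. The function $E_B$ depends only on $\xi_B$ and involves no choice of state.

Since $(\Delta\setminus\Lambda)^\circ=\Delta^\circ\setminus\bar\Lambda$, consistency of the finite volume measures gives, for large $\Delta$,
$$E_\Delta-E_{\Delta\setminus\Lambda}=-\log\mathbb P(\eta_\Lambda)-\log\mu^\sigma_{\Delta^\circ}[\eta](\sigma_{\bar\Lambda}).$$
Let $\mu[\eta]$ be extremal, hence tail trivial [Geo, Ch. 7]. By backward martingale convergence, the right side tends $K$-a.s. to $-\log\mathbb P(\eta_\Lambda)-\log\mu[\eta](\sigma_{\bar\Lambda})$.

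Theorem 2.2 gives (2.4). Together with the DLR equation it shows that, for $\xi'=\xi$ off $\Lambda$,
$$\frac{\mu[\eta'](\sigma'_{\bar\Lambda})}{\mu[\eta](\sigma_{\bar\Lambda})}=\frac{\exp\bigl(-\sum_A(\Phi_A(\xi')-\Phi_A(\xi))\bigr)}{Q(\eta',\eta)}.$$
So the differences of the limiting Hamiltonian agree with (3.5). ◇

## V. Examples

**(i) Spin glasses and random fields.** Theorem 2.1 applies to every invariant joint measure of the Edwards–Anderson model with finitely many coupling values, in all dimensions and at all positive temperatures. Nothing needs to be known about the volume dependence of the states.

For the random field Ising model, Theorem 2.3(b) gives one invariant potential for both $K^+$ and $K^-$. It was shown in [KLR] that, at coexistence, $K^-$ is not consistent with the specification built from the plus state. There is no conflict, since $K^+$ determines its specification only up to $K^+$-null sets.

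**(ii) Some hypothesis on $K$ is necessary.** Take the low temperature Ising model in $d\ge2$, with i.i.d. signs $\eta_x$ that do not enter $\Phi$. Let $\mu[\eta]$ be the plus or the minus state according to $\eta_0$. Then $\eta_0$ is determined by the distant spins, so this joint measure has no potential.

**(iii) Independent spins in sparse random fields: proof of Theorem 2.4.** Each field will be a sum of small contributions from "occupied" blocks of disorder variables. The blocks overlap heavily, and each is rarely occupied. A term of a potential can detect occupation only by containing a substantial part of the block. An invariant summable potential can afford this for the occupied blocks, but not for the far more numerous empty ones. We show that it then cannot reproduce the free energy.

Let $\lambda$ denote the uniform measure on a discrete cube. A **cell** in $\{0,1\}^b$ is an intersection of at most $b$ sets $\{f>0\}$, where the $f$ are real polynomials of degree at most $b/10$. The following is a standard counting argument for threshold functions.

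**Lemma 5.1.** *For $0<q<1$ and large $b$ there is $O\subset\{0,1\}^b$ with $|\lambda(O\cap C)-q\lambda(C)|\le2^{-b/5}$ for all cells $C$.*

*Proof.* The polynomials span a space of functions of dimension $u\le2^{0.47b}$. The $2^b$ evaluation functionals have at most $(2^{b+1}+1)^u$ sign patterns on this space. So for large $b$ there are at most $\exp(2^{b/2})$ cells.

Put each point into $O$ independently with probability $q$. By Hoeffding's inequality a given cell violates the bound with probability at most $2\exp(-2^{3b/5})$. A union bound finishes the proof. ◇

**The model.** Write $\eta_x=(a_x,\zeta_x)\in\{0,1\}^2$, and identify integers with points of the first coordinate axis. The interaction consists of generations $k=1,2,\dots$. We omit the index $k$ where possible.

Put $N_0=1$. For generation $k$ choose, in this order:

- a power of two $\ell\ge4^{N_{k-1}}/\varepsilon$, and put $n=16\ell^2$;
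- a large power of two $m$, and put $p=2mn$;
- a large integer $r\ge4n$, and put $q=n/r$;
- a large integer $t\ge100m$, and put $N=N_k=2^t$ and $b=N/p$.

"Large" means large in terms of the preceding choices only. The requirements appear in the proof, and none of them involves the potential to be excluded.

Let $Z=\{1,\dots,m\}\times\{+,-\}\times\{1,\dots,r\}$, so that $q|Z|=p$. Cut $I=\{0,\dots,N-1\}$ into $p^{|Z|}$ equal intervals, called atoms. Label them by $v\in\{1,\dots,p\}^Z$. The block $B_z$ is the union of the atoms with $v_z=1$. Thus
$$|B_z|=b,\qquad |B_z\cap B_{z'}|=b/p\quad(z\neq z').$$
With $O$ from Lemma 5.1, the set of occupied blocks is $\Pi(\zeta)=\{z:\zeta_{B_z}\in O\}$.

For $S\subset Z$, let $S_j$ be its $j$-th component, that is, the set of its points with first coordinate $j$. Split $S_j$ by sign into $S_j^+$ and $S_j^-$, and put
$$g_j(S)=\bigl(|S_j^+|-|S_j^-|\bigr)/\ell.$$

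A site $y$ is a **$k$-marker** if $(a_y,\dots,a_{y+t+1})=(1,0,\dots,0,1)$. This has probability $1/(4N)$. We then say that $\sigma_{y+1},\dots,\sigma_{y+m}$ belong to generation $k$. Different markers, of any generations, have disjoint runs of zeros. So each spin belongs to at most one marker.

For all $k$, $y$ and $z=(j,\pm,i)$, we add to $\Phi_A$, with $A=y+(B_z\cup\{0,\dots,t+1\})$, the term
$$\mp\,\ell^{-1}\,\sigma_{y+j}\;1\{y\text{ is a }k\text{-marker}\}\;1\{z\in\Pi(\theta_y\zeta)\}.$$
For large $t$ we have $|A|\le2b$ and $\lambda(O)\le2q$. Hence
$$\sum_{A\ni0}\mathbb E\|\Phi_A\|\le\sum_k\frac{|Z|\cdot2b\cdot2q}{4N\ell}=\sum_k\frac1{\ell_k}\le\varepsilon.$$

Given $\eta$, the spins are independent and sit in fields $h_x(\eta)$. At a $k$-marker $y$ we have $h_{y+j}=g_j(\Pi(\theta_y\zeta))$, and all other fields vanish. This proves (i) and (2.4). Moreover $Q(\eta',\eta)=\prod_x\cosh h_x(\eta')/\cosh h_x(\eta)$, so (3.5) becomes
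$$c_K(\xi',\xi)=\sum_x\bigl(e_x(\xi')-e_x(\xi)\bigr),\qquad e_x=\log\cosh h_x-\sigma_xh_x.\tag{5.1}$$

Suppose now that $U$ is an invariant, a.s. absolutely summable potential for $K$.

**Step 1: Reduction to one interval.** Let $M$ be the event that $0$ is a $k$-marker and no other integer in $(-N,N)$ is. A union bound gives $\mathbb P(M)\ge1/(8N)$. Put $\delta=10^{-6}$ and
$$Y_i=\sum_{A\ni i,\ |A|>b/10}|U_A|,\qquad G=\{i\in I:Y_i>\delta\}.$$
The translates of $M$ by $-i$, $i\in I$, are disjoint. By invariance of $U$ and $K$,
$$K\bigl(|G|/N\,\big|\,M\bigr)\le8\,K(Y_0>\delta)\longrightarrow0\qquad(k\to\infty).\tag{5.2}$$
This is the only use of the invariance of $U$.

Realize the spins with independent uniform variables $u_x$, setting $\sigma_x=1$ exactly when $u_x\le e^{h_x}/(2\cosh h_x)$. The **environment** consists of $a$, of $\zeta$ outside $I$, and of the $u_x$ with $x\notin\{1,\dots,m\}$.

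Let $X$ be the sum, over the spins of generations $>k$, of the oscillation of $h_x$ as $\zeta_I$ varies. For each generation $k'>k$, the expected number of occupied blocks that belong to a marker and meet $I$ is at most $N/2$. Summing over the $2^N$ values of $\zeta_I$ gives
$$\mathbb EX\le2^N\,\frac N2\sum_{k'>k}\frac1{\ell_{k'}}\le N2^{-N}.$$
Hence $\mathbb E(X|M)\to0$. This also bounds the conditional probability that some spin of a higher generation varies with $\zeta_I$.

Given an environment in $M$, the configuration is a function $\xi(\zeta,s)$ of $\zeta=\zeta_I$ and $s=(\sigma_1,\dots,\sigma_m)$. Under the conditional law $\mathbf P$, the variable $\zeta$ is uniform, and the $s_j$ are independent spins in the fields $g_j(\Pi(\zeta))$. Call $(\zeta,s)$ **good** if $|G|\le\delta N$. By the above, for large $k$ we can fix an environment such that:

- $X\le0.01$, and the spins of higher generations do not vary with $\zeta$;
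- $\mathbf P(\text{good})\ge0.999$;
- absolute summability, (2.1) and (5.1) hold on the $\sim$-class of the configurations $\xi(\zeta,s)$.

These configurations differ only in $\Lambda=\{-N,\dots,2N\}$. For a spin of a lower generation, $\sigma_x$ and $e_x$ depend on at most $N_{k-1}$ coordinates of $\zeta$. So (2.1) and (5.1) give
$$\Bigl|\sum_{A\cap\Lambda\neq\emptyset}U_A(\xi(\zeta,s))-R(\zeta)-H(s,\Pi(\zeta))\Bigr|\le0.02.\tag{5.3}$$
Here $R$ is a polynomial of degree at most $N_{k-1}\le b/10$, and
$$H(s,S)=\sum_{j\le m}\bigl(\log\cosh g_j(S)-s_jg_j(S)\bigr).$$

**Step 2: The mass of $U$ on the blocks.** Call a set $A$ meeting $\Lambda$ **small** if $|A\cap I|\le N/100$. Say that $A$ **reads** $z$ if $|A\cap B_z|>b/10$. For $D\subset Z$ and $z\in Z$, define the following functions of $(\zeta,s)$:
$$W_D=\sum_{\substack{A\text{ small}\\ A\text{ reads no }z\in D}}U_A-R,\qquad c_z=\sum_{\substack{A\text{ small}\\ A\text{ reads }z}}|U_A|.$$
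We claim that every good pair satisfies
$$|W_\emptyset-H(s,\Pi)|\le0.05,\qquad\sum_z\min(1,c_z)\le p/800.\tag{5.4}$$

Both bounds use
$$\sum_{|A|>b/10}|U_A|\,|A\cap I\setminus G|=\sum_{i\in I\setminus G}Y_i\le\delta N.\tag{5.5}$$
By (5.5), the sets that are not small have total mass at most $200\delta$. With (5.3) this gives the first bound.

For the second, note that the functions $1_{B_z}-1/p$ are orthogonal for the uniform probability on $I$, with squared norms at most $1/p$. Let $A'\subset I$ have $|A'|\le N/100$. If $|A'\cap B_z|>b/20$, then the inner product of $1_{A'}$ with $1_{B_z}-1/p$ exceeds $1/(25p)$. Bessel's inequality gives
$$\#\{z:|A'\cap B_z|>b/20\}\le625\,p\,|A'|/N.\tag{5.6}$$
In particular, at most $625p\delta$ blocks have $|G\cap B_z|>b/20$. If a small $A$ reads any other block, that block is counted in (5.6) for $A'=A\cap I\setminus G$. By (5.5), the sum of $c_z$ over these other blocks is at most $625p\delta$. Since $1250\delta=1/800$, this proves (5.4).

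**Step 3: $W_D$ cannot detect whether $D$ is occupied.** For $s$ and disjoint $S,D\subset Z$, put
$$\mathcal F=\mathcal F(s,S,D)=\{\zeta:|W_D(\zeta,s)-H(s,S)|>0.1\}.$$
We claim that, as $t\to\infty$ with the earlier parameters fixed,
$$\begin{gathered}\lambda(\Pi=S)=q^{|S|}(1-q)^{|Z|-|S|}+o(1),\\ \lambda(\mathcal F\,|\,\Pi=S\cup D)=\lambda(\mathcal F\,|\,\Pi=S)+o(1),\end{gathered}\tag{5.7}$$
uniformly in $U$ and in the environment.

Fix $z\in D$ and freeze $\zeta$ outside $B_z$. Spins of lower generations fill at most one percent of their runs of zeros, and they depend on $\zeta$ only within distance $N_{k-1}$. An atom of length $T\ge4N_{k-1}$ therefore influences at most $(T+4N_{k-1})/100\le T/50$ of them. So $B_z$ influences at most $b/50$ such spins.

Once the values of these spins are prescribed, $W_D$ agrees with a polynomial of degree at most $b/10$ in $\zeta_{B_z}$. Prescribing one such spin, or the occupation of one block $z'\ne z$, is a condition on at most $b/10$ coordinates. For large $t$ we also have $b/50+|Z|+1\le b$.

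Consequently, for each $S'\not\ni z$, the section of $\mathcal F\cap\{\Pi\setminus\{z\}=S'\}$ is a disjoint union of at most $2^{1+b/50}$ cells. Applying Lemma 5.1 and averaging over the frozen variables, we get
$$\bigl|(1-q)\,\lambda(\mathcal F,\ \Pi=S'\cup\{z\})-q\,\lambda(\mathcal F,\ \Pi=S')\bigr|\le2^{1+b/50-b/5}.$$
The same bound holds for every $z\in Z$ when $\mathcal F$ is replaced by the whole cube. This gives the first line of (5.7). Removing the points of $D$ one at a time gives the second.

**Step 4: Deleting occupied blocks.** Sample $(\zeta,s)$ from $\mathbf P$. Call component $j$ **regular** if both $|\Pi_j^+|$ and $|\Pi_j^-|$ lie in $[n/2,2n]$. Form a set $L$ by selecting each regular component independently with probability $\vartheta=m^{-2/3}$. For $j\in L$, let the $D_j$ be independent uniform subsets of $\Pi_j$. Put $D=\bigcup_{j\in L}D_j$ and $S=\Pi\setminus D$.

We speak of **failure** if $\zeta\in\mathcal F(s,S,D)$. We claim that
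$$\Pr(\text{failure})\le0.005.\tag{5.8}$$

Let $\pi$ be the law of $(s,\Pi)$ when the occupations are exactly independent with parameter $q$. Let $\pi'$ be the resulting law of $(s,S)$. Both are products over the components, with factors $\pi_1$ and $\pi_1'$.

A selected component produces a given $(s_j,S_j)$ with probability at most $\vartheta q^{|S_j|}$, and only if $|S_j^\pm|\le2n$. For such a value,
$$\pi_1(s_j,S_j)\ge q^{|S_j|}(1-q)^{2r}\cdot\tfrac12e^{-4n}\ge\tfrac12q^{|S_j|}e^{-8n}.$$
Hence $(1-\vartheta)\pi_1\le\pi_1'\le(1+2e^{8n}\vartheta)\pi_1$, and
$$\chi^2(\pi'|\pi)\le(1+4e^{16n}\vartheta^2)^m-1\longrightarrow0\qquad(m\to\infty),$$
uniformly in $r$.

Consider a second experiment. Draw $(s,S,D)$ by the above procedure started from $\pi$, and then draw $\zeta$ from $\lambda(\,\cdot\,|\Pi=S)$. By (5.7), the failure probabilities in the two experiments differ by $o(1)$ as $t\to\infty$.

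For large $m$ and $t$, the law of $(\zeta,s)$ in the second experiment is within $0.001$ of $\mathbf P$ in total variation. So this pair is good with probability at least $0.998$.

Given $(\zeta,s)$, the law of $D$ is symmetric among the unoccupied blocks of each component and sign. Each block therefore belongs to $D$ with conditional probability at most $2n/(r-2n)$. For a good pair and large $r$, (5.4) and Markov's inequality show that $\sum_{z\in D}c_z\le0.05$ with conditional probability at least $0.999$. In that event $|W_D-W_\emptyset|\le0.05$, and (5.4) excludes failure.

The second experiment thus fails with probability at most $0.003$. This proves (5.8) for large $t$.

**Step 5: The contradiction.** Return to the first experiment. Put $J=\{z:c_z>1\}$. Call component $j$ **usable** if it is regular and $|J_j|\le n/4$. For a good pair, (5.4) gives $|J|\le mn/400$. So at most $m/100$ components violate the second condition.

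Under $\pi$ each component is regular with probability at least $1-8/n$. For large $m$ and $t$, at least $m/2$ components are therefore regular with probability at least $0.9$. If the pair is also good, at least $m/4$ components are usable. Since $\vartheta m\to\infty$, the set $L$ then contains more than $100\cdot2^{4n}$ usable components with conditional probability at least $0.9$.

By (5.8), the quantity $\beta=\Pr(\text{failure}\,|\,\zeta,s,L)$ is at most $0.05$ with probability at least $0.9$. We can thus fix $(\zeta,s,L)$ with $\beta\le0.05$ and with more than $100\cdot2^{4n}$ usable components in $L$.

Now only the independent sets $D_j$ are random. The functions $\Pr(\text{failure}\,|\,D_j)-\beta$ are orthogonal projections of the failure indicator, so their squared norms sum to at most $1$. Each value of $D_j$ has probability at least $2^{-4n}$. Hence at most $100\cdot2^{4n}$ of these functions ever exceed $0.1$. So there is a usable $j\in L$ with
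$$\Pr(\text{failure}\,|\,D_j=D')\le0.15\quad\text{for every }D'\subset\Pi_j.\tag{5.9}$$

Choose $E\subset\Pi_j^+\setminus J$ with $|E|=\ell$. Since $|\Pi_j^\pm|\ge8\ell^2$, there are sets
$$E\subset C_1\subset C_2\subset\dots\subset C_{8\ell}\subset\Pi_j$$
such that $C_i$ has exactly $i\ell$ points of each sign. Put $C_0=\emptyset$, and let $E_i$ consist of the $\ell$ negative points of $C_i\setminus C_{i-1}$.

Fix $i$. Consider the four values of $D_j$ obtained from $\Pi_j\setminus C_i$ by adding $\emptyset$, $E$, $E_i$ or $E\cup E_i$. By (5.9) there is a choice of the other sets $D_{j'}$ for which none of the four fails. Let $D$ be the total deleted set in the first case.

The four values of $g_j(S)$ are $0,-1,1,0$, and the other components are the same in all four cases. Therefore
$$\bigl|W_D-W_{D\cup E}-W_{D\cup E_i}+W_{D\cup E\cup E_i}\bigr|\ge2\log\cosh1-0.4>0.4.$$
The expression inside the modulus is the sum of $U_A$ over a family $\mathcal A_i$. It consists of the small sets that read a point of $E$, a point of $E_i$, and no point of $D$.

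Since $D$ contains every $E_{i'}$ with $i'>i$, the families $\mathcal A_i$ are disjoint. Summing over $i$ gives
$$0.4\cdot8\ell\ \le\ \sum_i\sum_{A\in\mathcal A_i}|U_A|\ \le\ \sum_{z\in E}c_z\ \le\ \ell,$$
which is impossible. This proves Theorem 2.4. ◇

**Remark.** The potential $\Phi$ above satisfies (2.2) but is not summable in the supremum norm. We do not know whether the conclusion of Theorem 2.4 can hold with i.i.d. disorder and a uniformly summable $\Phi$, in particular one of finite range.
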